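\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ii{{\rm i}}
\def\dd{{\rm d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact current scaling in nonequilibrium steady states of the Fibonacci chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the steady-state spin current of the boundary-driven Fibonacci XX chain scales with its length $L$, for every field strength and bath coupling. When the fields form a Fibonacci word, we prove that the current lies between two constant multiples of $L^{-\gamma}(\ln L)^{-1/2}$. The exponent $\gamma$ is the escape rate of the trace map divided by the logarithm of the golden ratio, and no segment of the sequence has a smaller one. Lengths that are sums of few Fibonacci numbers share this exponent. For almost all lengths the current decays with a strictly larger power, and so does the sample-averaged current at every length. We also show that $1/(1+\gamma)$ lies strictly between the fractal dimension of the spectrum and the wavefront exponent of the closed system.
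\end{abstract}

\maketitle

\section{Introduction}

The resistance of an ordinary wire does not depend on where it was cut from the spool, and adding a few atoms hardly changes it. A quasicrystal need not behave in this way. It has structure on every scale, and the positions of its ends within that structure can matter even when the sample is very long.

Varma, de Mulatier, and \v Znidari\v c~\cite{VMZ} found such effects numerically in the nonequilibrium steady state (NESS) of the critical Aubry-Andr\'e-Harper and Fibonacci chains. Fitting the current to a power of the length, they obtained different exponents for Fibonacci lengths, for generic lengths, and for one special sample. These did not in general match the spreading exponent of the closed system. They left open how the current exponent is related to spectral properties. Further numerical studies include Refs.~\cite{Purkayastha,Lacerda}.

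Much less has been proved. The current vanishes in the long-chain limit when there is no absolutely continuous spectrum~\cite{BJLP,Yamaga}. Yamaga~\cite{Yamaga} related the Lindblad current to transfer matrices and derived a power-law estimate for the Fibonacci chain. Exact resistances are known at special single energies~\cite{SK,Mace}. For the closed Fibonacci chain, Damanik, Gorodetski, and Yessen~\cite{DGY} expressed the spectral dimensions and the wavefront exponent through the trace map. To our knowledge, the NESS exponent has been neither identified nor shown to exist, and its dependence on the length has not been proved.

In this article we identify the exponent for Fibonacci words at every field strength. We show that the decay is not a pure power law: it has a logarithmic correction whose form is independent of all parameters. We then prove that generic lengths and sample averaging both change the exponent. The main text gives the results and their mechanism, and the Appendix contains the longer proofs.

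\section{Model and method}

We use the setting of Ref.~\cite{VMZ}. The Hamiltonian is
\begin{equation}
H=\sum_{l=1}^{L-1}(\sigma^x_l\sigma^x_{l+1}+\sigma^y_l\sigma^y_{l+1})+\sum_{l=1}^L h_l\sigma^z_l ,
\end{equation}
and $\dot\rho=\ii[\rho,H]+\sum_k([L_k\rho,L_k^\dagger]+[L_k,\rho L_k^\dagger])$, with Lindblad operators $\sqrt{\Gamma(1\pm\mu)}\,\sigma_1^\pm$ and $\sqrt{\Gamma(1\mp\mu)}\,\sigma_L^\pm$. The NESS current $j$ is linear in $\mu$, so we put $\mu=1$.

The fields are $h_l=\pm h$. Their signs are read from the infinite limit of the words
\[
w_{-1}=(-),\qquad w_0=(+),\qquad w_{n+1}=w_nw_{n-1}.
\]
The length $F_n$ of $w_n$ is a Fibonacci number, growing as $g^n$ with $g=(1+\sqrt5)/2$. Let $j(i,L)$ be the current of the chain made of letters $i+1,\dots,i+L$. We write $j_L=j(0,L)$ for the sample that starts at the first letter, which is the special sample of Ref.~\cite{VMZ}. The average of $j(i,L)$ over all $i$ is $\bar\jmath_L$.

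Throughout, $h>0$ and $\Gamma>0$ are arbitrary and $L\ge2$. The letters $c,C$ denote positive constants that depend only on $h,\Gamma$, and $a\asymp b$ means $cb\le a\le Cb$. For $2\times2$ matrices $\|\cdot\|$ is the Frobenius norm.

The current is an energy integral of the transmission (see Ref.~\cite{Yamaga} and the Appendix),
\begin{equation}
j\asymp\int\frac{\dd E}{\|M(E)\|^2},\qquad M=t_L\cdots t_1,\qquad t_l=\begin{pmatrix}E-h_l&-1\\1&0\end{pmatrix}.
\label{eq:j}
\end{equation}
The transfer matrices $X_n$ of the words $w_n$ obey $X_{n+1}=X_{n-1}X_n$. Put $x_n=\tr X_n$ and $p_n=(x_n,x_{n-1},x_{n-2})$. Then $p_{n+1}=T(p_n)$, where $T$ is the trace map~\cite{KKT,Ostlund},
\begin{equation}
T(x,y,z)=(xy-z,x,y),\qquad p_0=(E-h,E+h,2).
\end{equation}
The orbit stays on the surface
\begin{equation}
x^2+y^2+z^2-xyz=4+\lambda^2,\qquad \lambda=2h.
\label{eq:surface}
\end{equation}
The bounded orbits on this surface form a hyperbolic set $\Lambda$. Let $J$ be the expansion factor of $T$ along the unstable direction. We define
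\begin{equation}
\gamma=-\frac1{\ln g}\lim_{n\to\infty}\frac1n\ln\sum_{p\in\Lambda:\,T^np=p}\ \prod_{k=0}^{n-1}\frac1{J(T^kp)} .
\label{eq:gamma}
\end{equation}
The limit is the topological pressure of $-\ln J$~\cite{Bowen}, so $\gamma\ln g$ is the rate of escape from $\Lambda$~\cite{KT}. This rate has long been associated with the total bandwidth of periodic approximants~\cite{KKT,KO}. Traces do not control the norm in Eq.~\eqref{eq:j}, however, so the bandwidth alone does not determine the current.

\section{Nonequilibrium steady state}

\subsection{Current scaling at Fibonacci lengths}

Our first main result gives the current up to a bounded factor.

\begin{theorem}\label{th:1}
For $L=F_n$,
\begin{equation}
j_L\asymp\frac{1}{L^{\gamma}\sqrt{\ln L}} .
\end{equation}
\end{theorem}

The two factors have different origins. The energies whose traces stay bounded for $n$ steps fill a set of measure $\asymp L^{-\gamma}$. Most of them still transmit poorly, because $X_n$ is a bounded matrix only after a change of basis, and that change can be large.

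Renormalization preserves the commutator of $X_{n-1}$ and $X_n$ up to inversion, a classical fact~\cite{BGJ}. We use it to reduce the change of basis to a single real number $s_n$, which we call the twist. The inversion makes the increments of $s_n$ alternate in sign, so the twist has no drift. Over the surviving energies it is distributed like an unbiased random walk of $n\asymp\ln L$ steps. The current is carried by the fraction $\asymp n^{-1/2}$ of energies for which the walk ends near the origin.

The correction is relevant at the sizes used in numerical work. Its logarithmic slope is $1/(2\ln L)$, about $0.06$ at $L=4000$.

\subsection{Dependence on length and sample}

Every $L$ is uniquely a sum of nonconsecutive Fibonacci numbers $F_k$, $k\ge0$. Let $r(L)$ be the number of terms. Our second main result shows that the exponent depends on the arithmetic of $L$.

\begin{theorem}\label{th:2}
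There is $\epsilon=\epsilon(h)>0$ such that:

(a) Every sample satisfies $j(i,L)\le CL^{-\gamma}(\ln L)^{2\gamma}$.

(b) For every length, $j_L\ge L^{-\gamma}\exp[-C\sqrt{r(L)\ln L}\,]$.

(c) For each $i$ and $N$, all but at most $CN^{1-\epsilon}$ of the lengths $N<L\le2N$ satisfy $j(i,L)\le L^{-\gamma-\epsilon}$.

(d) For every length, $\bar\jmath_L\le CL^{-\gamma-\epsilon}$.
\end{theorem}

By (a) and (b), $j_L=L^{-\gamma+o(1)}$ whenever $r(L)=o(\ln L)$. The proof gives the same conclusion for the ``satellite'' lengths $F_n\pm F_m$ noticed in Ref.~\cite{VMZ}. By (c), lengths with this exponent have density zero, and $\ln j_L/\ln L$ has no limit. By (d), a Fibonacci word conducts better than the average sample of the same length by a power of $L$.

The reason for (c) and (d) is that a generic endpoint cuts through blocks on a finite fraction of all scales. The change of basis it requires is a long product of noncommuting matrices. Such a product is bounded with a probability that is exponentially small in $n$, instead of $n^{-1/2}$. One generic endpoint is enough to limit the current.

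\section{Closed system dynamics}

If transport had a single exponent, a wavepacket would spread as $t^{1/(1+\gamma)}$~\cite{VMZ}. We compare this with two properties of the infinite closed chain. One is the Hausdorff dimension $D\in(0,1)$ of its spectrum $\Sigma$. The other is the wavefront exponent $\alpha\le1$, the large-$q$ limit of the growth exponent of the time-averaged moment $\langle|x|^q\rangle^{1/q}$.

\begin{theorem}\label{th:3}
For every $h>0$,
\begin{equation}
D<\frac1{1+\gamma}<\alpha,\qquad 1-D\le\gamma\le\frac1\alpha .
\label{eq:ineq}
\end{equation}
Moreover, $\gamma/h$ stays between two positive constants as $h\to0$, and $\gamma/\ln h\to1/(2\ln g)$ as $h\to\infty$.
\end{theorem}

\begin{proof}
For an invariant measure on $\Lambda$, write ${\rm Ent}$ for its entropy and ${\rm Lyap}$ for its average of $\ln J$. The variational principle~\cite{Bowen} gives $\gamma\ln g=\min({\rm Lyap}-{\rm Ent})$. Theorems 1.6 and 1.8 of Ref.~\cite{DGY}, with the density of periodic measures, give three facts:
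\begin{itemize}
\item The infimum of ${\rm Lyap}$, over periodic orbits or over all invariant measures, is $\ln g/\alpha$.
\item Every invariant measure has ${\rm Ent}\le D\,{\rm Lyap}$, and one attains equality.
\item The unique measure of maximal entropy has ${\rm Ent}=\ln g$ and $\ln g/{\rm Lyap}<D<\alpha$.
\end{itemize}
Testing with periodic orbits gives $\gamma\le1/\alpha$. No measure has both maximal entropy and minimal ${\rm Lyap}$, so $\gamma>1/\alpha-1$. The measure with ${\rm Ent}=D\,{\rm Lyap}$ has entropy below $\ln g$, so $\gamma<1/D-1$. Finally, ${\rm Lyap}-{\rm Ent}\ge(1-D){\rm Lyap}\ge(1-D)\ln g$.

The two limits follow from Eq.~\eqref{eq:ineq}. For small $h$, $(1-D)/h$ stays between two positive constants~\cite{DG11}. For large $h$, $\alpha\ln h\to2\ln g$~\cite{DT}.
\end{proof}

Fibonacci words are thus superdiffusive at weak field and subdiffusive at strong field. At weak field $1-\alpha=O(h^2)$~\cite{DG15}, while $\gamma$ is of order $h$. The open and closed exponents therefore leave their ballistic values at different orders in $h$. This is our third main result.

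\section{Conclusions}

The NESS current through a Fibonacci word is of order $L^{-\gamma}(\ln L)^{-1/2}$, with $\gamma$ given by the periodic orbits of the trace map. This exponent is optimal among all segments of the sequence, and almost all lengths fail to attain it.

Several questions from Ref.~\cite{VMZ} remain open. We proved the length dependence for the special sample. For the averaged current we proved a decay faster than $L^{-\gamma}$, but did not order Fibonacci and generic lengths. Our closed-system comparison concerns the wavefront rather than the second moment. We did not treat the magnetization profile or the Aubry-Andr\'e-Harper model.

\section*{Appendix}

\subsection{NESS current}

Let $H_0$ have diagonal $h_l$ and hopping $-1$, and let $A=\ii H_0+\Gamma(|1\rangle\langle1|+|L\rangle\langle L|)$. The NESS correlation matrix $\mathsf C$ satisfies~\cite{VMZ}
\[
A\mathsf C+\mathsf CA^\dagger=2\Gamma(|L\rangle\langle L|-|1\rangle\langle1|),\qquad j=4\,{\rm Im}\,\mathsf C_{12}.
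\]
The $(1,1)$ entry gives $j=4\Gamma(1+\mathsf C_{11})$. The matrix $1+\mathsf C$ solves the same equation with right-hand side $4\Gamma|L\rangle\langle L|$. Hence $j=16\Gamma^2\int_0^\infty|(e^{-At})_{1L}|^2\dd t$.

The corner element of $(E+\ii A)^{-1}$ has modulus $1/|\det(E+\ii A)|$. Expanding in the two end sites gives $\det(E+\ii A)=M_{11}+\Gamma^2M_{22}+\ii\Gamma(M_{21}-M_{12})$. By Plancherel's theorem and $\det M=1$,
\begin{equation}
j=\frac{8\Gamma^2}{\pi}\int\frac{\dd E}{M_{11}^2+\Gamma^2(M_{12}^2+M_{21}^2+2)+\Gamma^4M_{22}^2}.
\end{equation}
This proves Eq.~\eqref{eq:j}. The determinant, and hence $j$, is unchanged if the fields are put in reverse order.

For $|E|>h+4$ we have $|M_{11}|=|\det(E-H_0)|\ge(|E|-h-2)^L$. These energies contribute $O(4^{-L})$, so from now on $|E|\le h+4$.

\subsection{Trace map and energy windows}

Fix $R=2\lambda+8$. Let $B_n$ be the set of energies with $|x_k|\le R$ for all $k\le n$. The set $B_0$ is the whole energy range.

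Suppose $E\in B_{m-1}\setminus B_m$. Equation~\eqref{eq:surface} gives $x_{m+1}x_{m-2}=x_m^2+x_{m-1}^2-4-\lambda^2$, so $|x_{m+1}|\ge R/2\ge4$. Induction with $x_{k+2}=x_{k+1}x_k-x_{k-1}$ then yields
\begin{equation}
|x_{k-1}|\le\tfrac12|x_kx_{k+1}|\le|x_{k+2}|,\qquad |x_k|\ge2\cdot2^{F_{k-m-1}}\qquad(k\ge m).
\label{eq:escape}
\end{equation}

We use the following published results, valid for every $h>0$. The set $\Lambda$ is a locally maximal hyperbolic Cantor set, on which $T$ is conjugate to an aperiodic Markov shift and hence mixing~\cite{Casdagli,DG09,Cantat}. The spectrum $\Sigma$ consists of the energies with bounded forward orbit~\cite{Suto}. The line $p_0(E)$ crosses the stable manifolds of $\Lambda$ transversally (Theorem 1.5 of Ref.~\cite{DGY}).

These results permit the standard Markov coding~\cite{Bowen,PT}. Cover $\Lambda$ by small disjoint Markov rectangles, slightly thickened. By compactness there is $n_1$ such that, for $E\in B_n$, the orbit stays in them from step $n_1$ to step $n-n_1$. By transversality and the inclination lemma, for large $n_1$ the relevant part of the curve $p_{n_1}(E)$ lies in finitely many arcs that cross the rectangles in the unstable direction.

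Let $\mathcal J_n$ be the family of energy intervals with a common arc and itinerary up to step $n-n_1$. For $n<2n_1$ take the whole range as a single interval. On each arc, place the Gibbs measure of $-\ln J$, conditioned on the rectangle and projected along stable manifolds. Averaging over the arcs gives a probability measure $\nu$ on $\Sigma$.

The intervals of $\mathcal J_n$ are disjoint and cover $B_n$. For $E,E'\in I\in\mathcal J_n$ and $k\le n$, uniform expansion, bounded distortion, and the Gibbs property give
\begin{gather}
|p_k(E)|\le C,\qquad|p_k(E)-p_k(E')|\le C\theta^{n-k},\qquad|\dd p_n/\dd E|\asymp1/|I|,\label{eq:dist}\\
|I|\asymp F_n^{-\gamma}\,\nu(I),\label{eq:gibbs}
\end{gather}
with a fixed $\theta<1$.

\subsection{The twist}

The commutators $K_k=X_{k-1}X_kX_{k-1}^{-1}X_k^{-1}$ satisfy $K_{k+1}=K_k^{-1}$, by the recursion for $X_k$. Direct multiplication gives
\[
X_{-1}^{-1}K_0X_{-1}=\begin{pmatrix}1+\lambda^2&-\lambda\\-\lambda&1\end{pmatrix}.
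\]
Thus $\tr K_k=2+\lambda^2$. In particular, $X_{k-1}$ and $X_k$ never share an eigenvector. There is also a bounded $V(E)\in{\rm SL}(2,\mathbb R)$ with $V^{-1}K_kV={\rm diag}(q_k,1/q_k)$, where $q_k=q^{(-1)^k}$ and $q>1$ depends only on $h$.

\begin{lemma}\label{lem:twist}
There are real numbers $s_k(E)$ with the following properties, valid as long as the orbit stays in a fixed compact set. With $V_k=V\,{\rm diag}(e^{s_k/2},e^{-s_k/2})$, the matrices $V_k^{-1}X_kV_k$ and $V_k^{-1}X_{k-1}V_k$ are uniformly bounded. Moreover, $s_0$ is bounded and
\begin{equation}
s_{k+1}-s_k=(-1)^k\psi(p_k),
\label{eq:twist}
\end{equation}
where $\psi$ is bounded and Lipschitz on the closure of these orbit points.
\end{lemma}

\begin{proof}
Write $V^{-1}X_kV=\left(\begin{smallmatrix}a_k&u_k\\v_k&d_k\end{smallmatrix}\right)$. Since $K_kX_k$ is conjugate to $X_k$, we have $q_ka_k+d_k/q_k=a_k+d_k$. Therefore
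\[
a_k=\frac{x_k}{1+q_k},\qquad d_k=\frac{q_kx_k}{1+q_k}.
\]
The determinant and the matrix recursion give
\begin{gather}
u_kv_k=a_kd_k-1,\quad u_{k-1}v_k=a_{k+1}-a_{k-1}a_k,\quad v_{k-1}u_k=d_{k+1}-d_{k-1}d_k,\label{eq:prod}\\
u_{k+1}=a_{k-1}u_k+d_ku_{k-1},\qquad v_{k+1}=d_{k-1}v_k+a_kv_{k-1}.\label{eq:rec}
\end{gather}
The vectors $\mathbf u_k=(u_k,u_{k-1})$ and $\mathbf v_k=(v_k,v_{k-1})$ are nonzero, because there is no common eigenvector. Define
\[
s_k=\tfrac12\ln(|\mathbf u_k|/|\mathbf v_k|).
\]
In the basis $V_k$ both vectors have length $(|\mathbf u_k||\mathbf v_k|)^{1/2}$. This length is bounded above by Eq.~\eqref{eq:prod}. It is bounded below because two bounded, nearly diagonal matrices have commutator trace close to $2$. The boundedness claims follow.

Now $s_{k+1}-s_k=\frac14\ln(\Phi_+/\Phi_-)$, where $\Phi_+=|\mathbf u_{k+1}|^2|\mathbf v_k|^2$ and $\Phi_-=|\mathbf v_{k+1}|^2|\mathbf u_k|^2$. By Eqs.~\eqref{eq:prod} and \eqref{eq:rec}, $\Phi_\pm$ are polynomials in $p_k$ whose coefficients depend only on $q$ and the parity of $k$. Changing the parity exchanges $a$ and $d$. The equations are invariant if $u$ and $v$ are exchanged as well, so this exchanges $\Phi_+$ and $\Phi_-$. That gives Eq.~\eqref{eq:twist}. Both polynomials are bounded above and their product is bounded below, so $\psi$ is bounded and Lipschitz.
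\end{proof}

By Eq.~\eqref{eq:dist}, each $s_k$ with $k\le n$ varies by at most $C$ on an interval of $\mathcal J_n$.

If $L=F_{k_1}+\dots+F_{k_r}$ with nonconsecutive $k_1<\dots<k_r$, the first $L$ letters are $w_{k_r}\cdots w_{k_1}$. Writing each factor in its own basis gives
\begin{equation}
\|X_{k_1}\cdots X_{k_r}\|\le C^r\exp\Big(|s_{k_1}|+\sum_{i=2}^r|s_{k_i}-s_{k_{i-1}}|\Big).
\label{eq:prefix}
\end{equation}
In particular, if the orbit is bounded up to step $n$, every prefix of $w_n$ has norm at most $C^{n+1}$. A bound of the same form holds for suffixes, whose matrices are $X_n$ times the inverse of a prefix matrix.

\begin{lemma}\label{lem:walk}
For all $k,l\ge0$, $n\ge1$, and real $y$,
\[
\int(s_k-s_l)^2\dd\nu\le C(1+|k-l|),\qquad
\nu(|s_n-y|\le1)\le\frac C{\sqrt n},\qquad
\nu(|s_n|\le C)\ge\frac c{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Orbits of energies in $\Sigma$ converge exponentially to orbits in $\Lambda$ and accumulate on all of $\Lambda$. So $\psi$ is defined on $\Lambda$. Take $n_1$ even. Up to a bounded error, $s_n$ is then a sum $\Xi$ of $\lfloor n/2\rfloor$ values of
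\[
\chi=\psi-\psi\circ T
\]
along an orbit of the mixing map $T^2$. The Gibbs measure is $T$ invariant, so $\chi$ has mean zero. Exponential decay of correlations~\cite{Bowen} gives the first bound.

The asymptotic variance of these sums is positive unless $\chi$ sums to zero on every periodic orbit of $T^2$~\cite{PP}. Consider the orbit on which $x_k$ equals $x$ for even $k$ and $y$ for odd $k$, with
\[
xy=x+y=\tfrac12\big(3+\sqrt{25+4\lambda^2}\big)>4 .
\]
These equations have a real solution with $x,y>1$, and it satisfies Eq.~\eqref{eq:surface}. A limit of the bounded pairs of Lemma~\ref{lem:twist} realizes this orbit by matrices.

The products in Eq.~\eqref{eq:prod} repeat after two steps. Hence, for even $k$, $\mathbf u_{k+2}=\zeta\mathbf u_k$ and $\mathbf v_{k+2}=\mathbf v_k/\zeta$ with $\zeta$ real, and $\chi=\ln|\zeta|$. Put $\omega=q/(1+q)$. By Eq.~\eqref{eq:rec}, $\zeta$ is an eigenvalue of
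\[
\mathsf N=\begin{pmatrix}(1-\omega)x&(1-\omega)y\\1&0\end{pmatrix}\begin{pmatrix}\omega y&\omega x\\1&0\end{pmatrix}.
\]
We have $\det(1-\mathsf N)=1-\omega x-(1-\omega)y<0$. Also $\det(1+\mathsf N)>0$, since $\mathsf N$ has positive trace and determinant. So $\zeta\ne\pm1$, and the variance is positive.

Standard perturbation theory of the transfer operator~\cite{GH,PP} now applies, after a bounded modification of $\Xi$ that makes it depend only on the future itinerary. For some $0<t_0\le1$, the characteristic function $\phi_n$ of $\Xi$ obeys $|\phi_n(t)|\le Ce^{-cnt^2}$ on $|t|\le t_0$, and $\phi_n(t/\sqrt n)$ tends to a centered Gaussian.

The kernel $\kappa(y)=\sin^2(t_0y/2)/y^2$ has Fourier transform supported in $[-t_0,t_0]$. Fourier inversion gives $\langle\kappa(\Xi-y)\rangle\le C/\sqrt n$ for all $y$, and $\langle\kappa(\Xi)\rangle\ge c/\sqrt n$ for large $n$. The former implies the second bound of the lemma. Since $\kappa(y)\le y^{-2}$, that bound shows that the region $|\Xi|>b$ contributes at most $C/(b\sqrt n)$ to $\langle\kappa(\Xi)\rangle$. Taking $b$ large gives the third bound.
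\end{proof}

\subsection{Width of resonances}

A large twist does not exclude narrow transmission resonances, so we need to bound their total weight. For any chain define
\[
Q=\sum_{l=0}^{L-1}(t_l\cdots t_1)^Te_1e_1^T(t_l\cdots t_1),\qquad\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Differentiating the product gives $\dd M/\dd E=M\Omega Q$. Let $Q_k$ be the matrix $Q$ of the word $w_k$. If a chain contains $w_k$, preceded by a piece with transfer matrix $W$, then $Q\ge W^TQ_kW$ as quadratic forms. Disjoint occurrences add. The next proof compares trace derivatives with norms of solutions, an idea from Ref.~\cite{KKL}.

\begin{lemma}\label{lem:Q}
Let $I\in\mathcal J_m$ with $m\ge5$.

(a) On $I$ we have $V_m^TQ_mV_m\ge c/|I|$ as a quadratic form.

(b) A chain contained in a concatenation of $\ell$ blocks $w_m,w_{m-1}$ satisfies $\int_I\|M\|^{-2}\tr Q\,\dd E\le C\ell$.
\end{lemma}

\begin{proof}
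(a) Put $\tilde X_k=V_m^{-1}X_kV_m$, $\tilde Q_k=V_m^TQ_kV_m$, and $i=m-3$. By Lemma~\ref{lem:twist}, $\tilde X_k$ is bounded for $m-5\le k\le m$. We have $\dd x_k/\dd E=\tr(\tilde X_k\Omega\tilde Q_k)$, and $\tilde Q_k$ increases with $k$. Since $T$ is a diffeomorphism, Eq.~\eqref{eq:dist} gives
\[
\|\tilde Q_i\|\ge c\,|\dd p_i/\dd E|\ge c/|I| .
\]
So $\tilde Q_i\ge c\,ee^T/|I|$ for some unit vector $e$. The three copies of $w_i$ in $w_m=w_iw_{i-1}w_iw_iw_{i-1}$ give
\[
\tilde Q_m\ge\frac c{|I|}\big(ee^T+\tilde X_{i+1}^Tee^T\tilde X_{i+1}+\tilde X_{i+2}^Tee^T\tilde X_{i+2}\big).
\]
The bracket is singular only if $e$ is a common eigenvector of $\tilde X_{i+1}^T$ and $\tilde X_{i+2}^T$. The commutator trace $2+\lambda^2$ excludes this. By compactness the bracket is uniformly positive.

(b) Between consecutive zeros of $x_m$, Floquet theory shows that $|x_m|$ reaches $2$. Since $|\dd x_m/\dd E|\le C/|I|$ on $I$, there are at most $C$ zeros in $I$. The same holds for $x_{m-1}$. These zeros are the eigenvalues of the corresponding block closed into a ring with Bloch phase $\pi/2$.

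Cutting or joining a bond changes the number of eigenvalues in $I$ by at most two. The chain therefore has at most $C\ell$ eigenvalues in $I$, with or without its first site. Equivalently, $M_{11}$ and $M_{12}$ have at most $C\ell$ zeros in $I$.

For $e=e_1,e_2$, the direction of $Me$ rotates monotonically with $E$, at speed $e^TQe/|Me|^2$. Its first component vanishes once in each half turn, so the total rotation on $I$ is at most $C\ell$. Use $|Me|\le\|M\|$ and sum over the two vectors.
\end{proof}

\subsection{Fibonacci lengths}

\begin{proof}[Proof of Theorem~\ref{th:1}]
On intervals of $\mathcal J_n$ where $s_n$ is bounded, $X_n$ is bounded. By Eq.~\eqref{eq:gibbs} and Lemma~\ref{lem:walk}, their total length is at least $cF_n^{-\gamma}/\sqrt n$. This proves the lower bound.

For the upper bound take $5\le m\le n$ and $I\in\mathcal J_m$. The word $w_n$ starts with $w_m$ and consists of $F_{n-m}$ blocks $w_m,w_{m-1}$. Lemma~\ref{lem:Q}(a) gives $\tr Q_n\ge c\|V_m^{-1}\|^2/|I|\ge ce^{|s_m|}/|I|$. By part (b),
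\begin{equation}
\int_I\frac{\dd E}{\|X_n\|^2}\le CF_{n-m}\,|I|\,e^{-|s_m|},
\label{eq:res}
\end{equation}
where $s_m$ may be evaluated anywhere in $I$. Equation~\eqref{eq:gibbs} and Lemma~\ref{lem:walk} give
\begin{equation}
\sum_{I\in\mathcal J_m}|I|\,e^{-|s_m|/2}\le CF_m^{-\gamma}/\sqrt m .
\label{eq:sum}
\end{equation}
Taking $m=n$ bounds the contribution of $B_n$ as required.

For $m<n$, Eq.~\eqref{eq:escape} bounds the integral over $I\cap(B_m\setminus B_{m+1})$ by $|I|\,4^{-F_{n-m-2}}$. Take the geometric mean of this bound and Eq.~\eqref{eq:res}, and apply Eq.~\eqref{eq:sum}. The set $B_5\setminus B_n$ then contributes at most
\[
C\sum_{m=5}^{n-1}\sqrt{F_{n-m}}\;2^{-F_{n-m-2}}\,\frac{F_m^{-\gamma}}{\sqrt m}\le C\frac{F_n^{-\gamma}}{\sqrt n},
\]
because $2^{-F_{n-m-2}}$ decays faster than any exponential in $n-m$. Energies outside $B_5$ contribute at most $C4^{-F_{n-6}}$.
\end{proof}

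\subsection{Other lengths and sample averages}

\begin{proof}[Proof of Theorem~\ref{th:2}(b)]
Let $n=k_r\asymp\ln L$. By Lemma~\ref{lem:walk} and the Cauchy-Schwarz inequality, the argument of the exponential in Eq.~\eqref{eq:prefix} has $\nu$-mean at most $C\sqrt{rn}$. It is therefore at most $2C\sqrt{rn}$ on a set of $\nu$-measure at least $1/2$. On each interval of $\mathcal J_n$ it varies by at most $Cr$, and $r\le n$. Hence $\|M\|\le e^{C\sqrt{rn}}$ on intervals of total length at least $cF_n^{-\gamma}$.
\end{proof}

For $L=F_n-F_m$, note that $w_n$ ends with $w_m$, up to an exchange of the last two letters. Thus $\|M\|\le Ce^{|s_m|+|s_n|}$, and the same argument gives $j_L\ge L^{-\gamma}e^{-C\sqrt{\ln L}}$.

For the remaining parts let $N\le L\le2N$ and $F_n\le N<F_{n+1}$, with $n$ large. Set $m=n-\lceil2\ln n/\ln g\rceil$, so that $N/F_m\asymp n^2$.

\begin{lemma}\label{lem:gap}
For $E\notin B_m$, every segment of length $L$ has $\|M\|\ge e^{cn^2}$.
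\end{lemma}

\begin{proof}
Let $E\in B_{k-1}\setminus B_k$ with $k\le m$. Choose signs so that $X=\pm X_{k+1}$ and $Y=\pm X_{k+2}$ have positive traces $\xi+1/\xi$ and $\eta+1/\eta$. By Eq.~\eqref{eq:escape} we may take $\eta\ge\xi\ge2$, and
\[
\tr XY\ge\tfrac12\tr X\tr Y\ge\xi/\eta+\eta/\xi .
\]
So for some $z\ge0$ the nonnegative matrices $\left(\begin{smallmatrix}\xi&z\\0&1/\xi\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1/\eta&0\\z&\eta\end{smallmatrix}\right)$ reproduce $\tr X$, $\tr Y$, and $\tr XY$. These three numbers determine the trace of every product~\cite{BGJ}. From the $(2,2)$ entry, a product of $n_X$ factors $X$ and $n_Y$ factors $Y$ has trace at least $\eta^{n_Y-n_X}$.

Our segment contains at least $cn^2$ complete blocks $w_{k+2},w_{k+1}$. They occur in Fibonacci order, so $n_Y=gn_X+O(1)$. Their product thus has norm at least $e^{cn^2}$. The orbit is bounded up to step $k+2$, so by Eq.~\eqref{eq:prefix} the two incomplete blocks reduce the norm by at most a factor $C^n$.
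\end{proof}

Consequently $j(i,L)\le C|B_m|+Ce^{-cn^2}\le CF_m^{-\gamma}\le CN^{-\gamma}n^{2\gamma}$. This proves Theorem~\ref{th:2}(a).

Let $G_l$ be the transfer matrix of the first $l$ letters of the infinite word. The next lemma shows that most cuts are poor contacts. It adapts to the Fibonacci hierarchy the unitary-representation method used for random matrix products~\cite{Furstenberg,SVW,Goldsheid}.

\begin{lemma}\label{lem:cut}
There are functions $\varrho_m(E)$ and a constant $\epsilon_0(h)>0$ such that, for all $Z\in{\rm SL}(2,\mathbb R)$,
\[
\frac1{F_m}\sum_{l=0}^{F_m-1}\frac1{\|G_lZ\|}\le\varrho_m,\qquad
\sum_{I\in\mathcal J_m}\int_I\varrho_m\,\dd E\le CF_m^{-\gamma}e^{-\epsilon_0m}.
\]
\end{lemma}

\begin{proof}
On $L^2(\mathbb R^2)$ define the unitary operators $[U(G)f](y)=f(G^{-1}y)$. The normalized Gaussian $f_0\propto e^{-|y|^2/2}$ satisfies
\[
\langle f_0,U(G)f_0\rangle=2/\sqrt{2+\|G\|^2}\ge1/\|G\| .
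\]
Put $\Pi_k=\sum_{l<F_k}U(G_l)$ and, with operator norms, $\varrho_k=\max(\|\Pi_k\|/F_k,\|\Pi_{k-1}\|/F_{k-1})\le1$. The first claim follows from $\langle f_0,\Pi_mU(Z)f_0\rangle\le\|\Pi_m\|$.

The word recursion gives $\Pi_{k+1}=\Pi_k+\Pi_{k-1}U(X_k)$ for $k\ge1$, so $\varrho_k$ is nonincreasing. Iterating,
\[
\Pi_{k+3}=\Pi_k[1+U(X_{k+1})+U(X_{k+2})]+\Pi_{k-1}U(X_k)[1+U(X_{k+2})].
\]
If the first bracket has norm at most $3-\delta$, then $\|\Pi_{k+a}\|\le\varrho_k(F_{k+a}-\delta F_k)$ for $a=3,4$. Since $F_{k+4}\le8F_k$, this gives $\varrho_{k+4}\le(1-\delta/8)\varrho_k$.

Let $\mathcal O$ be the six points of the surface \eqref{eq:surface} with two zero coordinates. We claim that a uniform $\delta>0$ exists when $p_{k+2}$ is bounded and lies outside a fixed neighborhood of $\mathcal O$.

Conjugation does not change the norm of the bracket, so by Lemma~\ref{lem:twist} we may take the two matrices to be bounded. If the norm approached $3$, there would be unit vectors $f$ that are almost invariant under both unitaries. Project $|f|^2$ onto the circle of lines through the origin and pass to a limit. This gives a probability measure invariant under a limiting pair $X,Y$.

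The commutator of $X$ and $Y$ is hyperbolic, so the measure is supported on its two eigendirections. Both matrices permute the support, and they have no common eigenvector. Hence the support consists of both directions, and exactly two of $Y$, $X$, $YX^{-1}$ exchange them. Those two are traceless. The limit of $p_{k+2}$, which is $(\tr Y,\tr X,\tr YX^{-1})$, then lies in $\mathcal O$. This contradiction proves the claim.

Choose a Lipschitz function $0\le\varphi\le1$ that vanishes near $\mathcal O$ but not on all of $\Lambda$. On the intervals of $\mathcal J_m$, the claim and monotonicity give
\[
\varrho_m\le C\exp\Big[-\delta'\sum_{k\le m}\varphi(p_k)\Big]
\]
for some $\delta'>0$. By Eqs.~\eqref{eq:dist} and \eqref{eq:gibbs}, the second claim holds with $\epsilon_0$ equal to the pressure of $-\ln J$ minus that of $-\ln J-\delta'\varphi$. The Gibbs measure of the latter potential has full support, so its mean of $\varphi$ is positive. The variational principle then gives $\epsilon_0>0$.
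\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}(c) and (d)]
We show that for any $N$ consecutive values of $i$, and any lengths $L_i\in[N,2N]$,
\begin{equation}
\frac1N\sum_ij(i,L_i)\le CN^{-\gamma-2\epsilon}.
\label{eq:avg}
\end{equation}

Divide the infinite word into blocks $w_m,w_{m-1}$, both of which are prefixes of it. A chain starts after $l<F_m$ letters of some block. The transfer matrix from there to the start of the next block $w_m$ is $W=X'G_l^{-1}$, where $X'$ depends only on the block in which the chain starts. For large $n$ that next block lies inside the chain. With $Z=X'^{-1}V_m$, Lemma~\ref{lem:Q}(a) gives on $I\in\mathcal J_m$
\[
\tr Q\ge c\|V_m^{-1}W\|^2/|I|=c\|G_lZ\|^2/|I| .
\]

Split $I$ according to whether $\|G_lZ\|$ exceeds a threshold $b$. Where it does not, use $\|M\|^{-2}\le1\le b/\|G_lZ\|$. Where it does, use Lemma~\ref{lem:Q}(b) with $\ell\le Cn^2$. This gives
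\[
\int_I\frac{\dd E}{\|M\|^2}\le b\int_I\frac{\dd E}{\|G_lZ\|}+\frac{Cn^2|I|}{b^2}.
\]
The $N$ starting points meet at most $CN/F_m$ blocks. Average over them, sum over $I$, and apply Lemmas~\ref{lem:gap} and \ref{lem:cut}. The left side of Eq.~\eqref{eq:avg} is at most
\[
CF_m^{-\gamma}\big(be^{-\epsilon_0m}+n^2b^{-2}\big)+Ce^{-cn^2}.
\]
The choice $b=e^{\epsilon_0m/3}$ proves Eq.~\eqref{eq:avg} for any $\epsilon<\epsilon_0/(3\ln g)$.

Taking all $L_i=N=L$ gives (d). For (c), recall that the reverse of a segment of the Fibonacci word is again a segment, and that it carries the same current. The chains with a fixed left end and $N<L\le2N$ therefore become, after reversal, $N$ chains with consecutive left ends. Equation~\eqref{eq:avg} and Markov's inequality give (c).
\end{proof}

\end{document}
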